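\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Harnack inequalities]{Sharp Harnack inequalities for a space-time fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B65, 35B50, 35R30}
\keywords{Fractional diffusion equation, Nonlocal operator, Harnack's inequality, Strong maximum principle, Inverse source problem}

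\begin{abstract}
We study a diffusion equation with a time derivative of order $\alpha$ and a nonlocal operator of order $2\beta$ whose kernel is measurable in space and time. For all $n\ge1$ and $\alpha,\beta\in(0,1)$, we prove a weak Harnack inequality in the endpoint space $L^{p_*,\infty}$, where $p_*=(2\beta+n\alpha)/(2\beta(1-\alpha)+n\alpha)$. It fails in $L^{p_*}$. For kernels comparable to that of the fractional Laplacian, we find the optimal exponent in the absence of a time lag, and we determine every nonnegative local solution, up to constant factors, from its initial datum and its tail. This gives a full Harnack inequality on time slices in every dimension, while the classical parabolic form fails even for $n=1$. A strong maximum principle and a uniqueness theorem for an inverse source problem are also obtained.
\end{abstract}

\maketitle

\section{Introduction}

Equations that are nonlocal in both time and space describe particles which may rest for a long time and may also jump a long way \cite{MK}. This paper asks which Harnack inequalities they satisfy when the coefficients are only measurable. We first fix the notation. Let $n\ge1$ and $\alpha,\beta\in(0,1)$. Put $g_a(t)=t^{a-1}/\Gamma(a)$ and $\partial_t^\alpha v=\frac{d}{dt}(g_{1-\alpha}*v)$, where $*$ is convolution in time over $(0,t)$. The equation is
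\begin{equation}\label{eq}
\partial_t^\alpha(u-u_0)+L_tu=f,\qquad
L_tv(x)=\text{p.v.}\int_{\R^n}(v(x)-v(y))k(t,x,y)\,dy .
\end{equation}
The kernel $k\ge0$ is measurable and symmetric in $x,y$.

Fix $\Lambda\ge1$. For an open set $\Omega$, we write $k\in\mathcal R(\Omega)$ if, for every $t$, every ball $B=B(z,r)\subset\Omega$ and every $v\in H^\beta(B)$,
\begin{gather}
\int_{\R^n}\min\{1,r^{-2}|z-y|^2\}\,k(t,z,y)\,dy\le\Lambda r^{-2\beta},\label{K1}\\
\Lambda^{-1}[v]_B^2\le\int_B\int_B(v(x)-v(y))^2k(t,x,y)\,dx\,dy\le\Lambda[v]_B^2,\label{K2}
\end{gather}
where $[v]_B^2=\int_B\int_B(v(x)-v(y))^2|x-y|^{-n-2\beta}dx\,dy$. This is the class of Jia, Peng and Yang \cite{JPY}, except that $k$ may depend on $t$. Some results require the pointwise bounds
\begin{equation}\label{K3}
\Lambda^{-1}\le k(t,x,y)|x-y|^{n+2\beta}\le\Lambda\qquad\text{for all }t\text{ and }x\neq y,
\end{equation}
which imply $k\in\mathcal R(\R^n)$ with a larger $\Lambda$. Three exponents will appear:
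\[
\theta=\frac1\alpha+\frac n{2\beta},\qquad
p_*=\frac{\theta}{\theta-1}=\frac{2\beta+n\alpha}{2\beta(1-\alpha)+n\alpha},\qquad
p_\sharp=\frac{2\beta+n\alpha}{2\beta\alpha+n\alpha}.
\]

In 2013, Zacher \cite{Z13} proved a weak Harnack inequality for second order operators in divergence form, with every exponent below the value of $p_*$ at $\beta=1$; see \cite{KRZ} for other memory kernels. In the same year, Felsinger and Kassmann \cite{FK} treated nonlocal operators with $\alpha=1$. For that case, Kassmann and Weidner \cite{KW2} later obtained the full Harnack inequality, and Liao and Weidner \cite{LW} removed the time lag for global solutions. In 2016, Allen, Caffarelli and Vasseur \cite{ACV} proved H\"older estimates for equations nonlocal in both variables. Jia, Peng and Yang \cite{JPY} then proved the weak Harnack inequality for \eqref{eq} with exponent $1$, for $n\in\{2,3\}$, $\beta>n/4$ and $k$ independent of $t$.

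In 2018, Dier, Kemppainen, Siljander and Zacher \cite{DKSZ} showed that the classical Harnack inequality fails for $L=(-\Delta)^\beta$ if $n\ge2\beta$. For solutions of the Cauchy problem in $\R^n$, they proved it when $n<2\beta$, and otherwise gave a substitute involving a potential of $u_0$. They also recorded that, for $\beta<1$, even the weak Harnack inequality was open outside the range of \cite{JPY}. We know of no later work on that question. In 2025, Ryszewska and Zacher \cite{RZ} proved the classical inequality for local solutions when $n=1$ and the spatial operator is of second order.

Our contributions are the following. They hold for all $n\ge1$ and $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item For $k\in\mathcal R$, the weak Harnack inequality holds in $L^{p_*,\infty}$, and hence in $L^p$ for all $p<p_*$ (Theorem \ref{main}). It fails in $L^{p_*}$.
\item Under \eqref{K3}, no time lag is needed for this when $\alpha\le1/2$. When $\alpha>1/2$, the inequality without a time lag holds in $L^p$ exactly for $p\le p_\sharp$ (Theorem \ref{nolag} and Proposition \ref{sharp}).
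\item Under \eqref{K3}, every nonnegative local solution is comparable to an explicit potential of $u_0$ plus a function of $t$ alone (Theorem \ref{rep}). In particular $\sup_{B}u(t,\cdot)\le C\inf_{B}u(t,\cdot)$ if $u_0$ vanishes on the doubled ball. The classical parabolic inequality for local solutions fails in every dimension (Proposition \ref{fail}), so the result of \cite{RZ} has no analogue for $\beta<1$.
\item The strong maximum principle and the uniqueness theorem of \cite{JPY} extend to all $n$ and $\beta$, the latter also to measurable kernels (Theorems \ref{smp} and \ref{inv}).
\end{itemize}

We do not use Moser's iteration. Instead, we transfer heat kernel bounds for ordinary parabolic equations with time-dependent kernels to \eqref{eq}. For time-independent kernels this is subordination, as used for two-sided estimates in \cite{CKKW}. For time-dependent generators, the underlying series is a form of Kolokoltsov's chronological Feynman--Kac formula \cite{Ko}. We combine it with balayage, a classical device of potential theory which was applied to parabolic Harnack inequalities for jump processes in \cite{BBK}.

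Section \ref{S2} contains the preliminaries. Section \ref{S3} is devoted to weak Harnack inequalities and Section \ref{S4} to full ones. Sections \ref{S5} and \ref{S6} give the two applications. The parabolic estimates are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Function spaces}
We write $B_r=B(0,r)$ and $v^-=\max\{-v,0\}$. Infima and suprema of functions are essential ones. Convolution in space is denoted by $\star$, and $a\asymp b$ means $ca\le b\le Ca$. Constants may depend on $n,\alpha,\beta,\Lambda$ and the fixed sets involved, but not on $T$ unless this is stated. We use
\[
\|v\|_{p,\infty}=\sup_{\lambda>0}\lambda|\{|v|>\lambda\}|^{1/p},\qquad
\|v\|_{\theta,1}=\int_0^\infty|\{|v|>\lambda\}|^{1/\theta}d\lambda .
\]

Let $B$ be a ball, $k\in\mathcal R(B)$, and $D\Subset B$ open. Put
\begin{gather*}
H_e^\beta(D)=\{v\in H^\beta(\R^n):v=0\text{ outside }D\},\qquad X(D)=L^2(0,T;H_e^\beta(D)),\\
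\E_t(v,w)=\frac12\int_{\R^n}\int_{\R^n}(v(x)-v(y))(w(x)-w(y))k(t,x,y)\,dx\,dy .
\end{gather*}
Uniformly in $t$,
\begin{equation}\label{coer}
\sup_{x\in D}\int_{\R^n}\min\{1,|x-y|^2\}k\,dy\le C,\qquad
\E_t(v,v)\asymp\|v\|^2_{H^\beta(\R^n)}\quad\text{on }H_e^\beta(D).
\end{equation}
The first bound is \eqref{K1}. For the second, the part of $\E_t(v,v)$ over $B\times B$ is comparable to $[v]_B^2$, which dominates $c\|v\|_2^2$ because $v=0$ on $B\setminus D$. The remaining part is at most $C\|v\|_2^2$.

Let $\V(B)$ consist of the measurable $u$ on $(0,T)\times\R^n$ such that $u\in L^2(0,T;H^\beta(B))$ and $\int_{\R^n\setminus B}|u(t,y)|k(t,x,y)\,dy\in L^2((0,T)\times D)$ for all $D\Subset B$. For such $u$, the functional $\varphi\mapsto\int_0^T\E_t(u,\varphi)\,dt$ is bounded on $X(D)$.

\subsection{The Yosida approximation}
Let $\gamma_\sigma$, $\sigma>0$, be the probability density on $(0,\infty)$ with Laplace transform $e^{-\sigma\lambda^\alpha}$. Then
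\begin{equation}\label{wright}
\gamma_\sigma(t)=\alpha\sigma t^{-1-\alpha}M(\sigma t^{-\alpha}),\qquad
(g_{1-\alpha}*\gamma_\sigma)(t)=t^{-\alpha}M(\sigma t^{-\alpha}),
\end{equation}
where the Wright function $M$ is continuous and strictly positive on $[0,\infty)$ and decays faster than any power \cite{MMP}. In particular $\gamma_\sigma\le C\sigma^{-1/\alpha}$.

For a Hilbert space $H$ and $1\le p<\infty$, the maps $v\mapsto\gamma_\sigma*v$ form a strongly continuous contraction semigroup on $L^p(0,T;H)$ with generator $-\partial_t^\alpha$. Set
\[
h_m=m\int_0^\infty e^{-m\sigma}\gamma_\sigma\,d\sigma,\qquad H_mv=h_m*v,\qquad \partial_m^\alpha=m(I-H_m).
\]
Thus $h_m$ is a probability density and $\partial^\alpha_m$ is the Yosida approximation of $\partial_t^\alpha$. As $m\to\infty$, the operators $H_m$ and $H_m^*$ tend strongly to $I$, and $e^{-\sigma\partial_m^\alpha}v\to\gamma_\sigma*v$. The kernel $g_{1-\alpha,m}:=g_{1-\alpha}*h_m$ equals $m(1-1*h_m)$ and tends to $g_{1-\alpha}$ in $L^1(0,T)$. Moreover $\partial_m^\alpha v=\frac d{dt}(g_{1-\alpha,m}*v)$. Since $2vH_mv\le v^2(1*h_m)+H_m(v^2)$,
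\begin{equation}\label{accr}
\int_0^Tv\,\partial_m^\alpha v\,dt\ge\frac12\int_0^Tg_{1-\alpha,m}v^2\,dt\ge0 .
\end{equation}

\subsection{Weak solutions and scaling}
Let $F\in L^1(0,T;L^2(D))+X(D)'$ and $u\in\V(B)$. We write $\cL u\ge F$ in $D$ if
\begin{equation}\label{weak}
-\int_0^T\!\!\int_D(g_{1-\alpha}*u)\,\partial_t\varphi\,dx\,dt+\int_0^T\E_t(u,\varphi)\,dt\ge\langle F,\varphi\rangle
\end{equation}
for all nonnegative $\varphi\in H^1(0,T;H_e^\beta(D))$ with $\varphi(T)=0$. We write $\cL u=F$ in $D$ if equality holds for all such $\varphi$, of any sign.

\begin{definition}
Let $u_0\in L^2(B)$ and $f\in L^2((0,T)\times B)$. A function $u\in\V(B)$ is a \emph{supersolution} of \eqref{eq} in $(0,T)\times B$ if $\cL u\ge f+g_{1-\alpha}u_0$ in every ball $D\Subset B$. It is a \emph{solution} if equality holds. It is \emph{nonnegative} if $u\ge0$ on $(0,T)\times\R^n$.
\end{definition}

This includes the bounded supersolutions of \cite{JPY}, as one sees by truncating $\varphi$. The substitution $(t,x)\mapsto(r^{2\beta/\alpha}t,x_0+rx)$ multiplies $k$ by $r^{n+2\beta}$ and $f$ by $r^{2\beta}$. It preserves \eqref{K1}--\eqref{K3} and $\|f\|_{\theta,1}$. We may therefore always take $x_0=0$ and $r=1$ in the proofs.

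\subsection{Existence and comparison}
The next lemma is proved by the regularization method of \cite{Z09}.

\begin{lemma}\label{basic}
Let $0\le b\in L^\infty(D)$.
\begin{enumerate}
\item If $z\in\V(B)$, $z\ge0$ outside $D$, and $\cL z+bz\ge0$ in $D$, then $z\ge0$.
\item For $\Phi\in X(D)'$ and $z_0\in L^2(D)$, there is a unique $z\in X(D)$ with $\cL z+bz=\Phi+g_{1-\alpha}z_0$ in $D$. It satisfies $\|z\|_{X(D)}\le C_T(\|\Phi\|+\|z_0\|_2)$, with $C_T$ independent of $b$. It is the weak limit in $X(D)$ of the solutions of
\begin{equation}\label{zm}
\partial_m^\alpha z_m+L_tz_m+bz_m=\Phi+g_{1-\alpha,m}z_0 .
\end{equation}
\item Let $0\le z\in\V(B)$ satisfy $\cL z\ge f$ in $D$, with $f\in L^2$, and let $0<t_0<T$. Then $\tilde z=z(t_0+\cdot)$ satisfies $\cL\tilde z\ge f(t_0+\cdot)$ on $(0,T-t_0)$, for the shifted kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cL z\ge F\in L^2$ in $D$. Using $H_m^*\varphi$ in \eqref{weak} and then density, we obtain
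\begin{equation}\label{reg}
\langle\partial_m^\alpha z,\varphi\rangle+\int_0^T\E_t(z,H_m^*\varphi)\,dt\ge\langle F,H_m^*\varphi\rangle
\qquad\text{for }0\le\varphi\in X(D).
\end{equation}

(1) Take $F=-bz$ and $\varphi=z^-$. We have $z^-\partial_m^\alpha z\le-z^-\partial_m^\alpha z^-$, so the first term is nonpositive by \eqref{accr}. Letting $m\to\infty$ gives $\int_0^T\E_t(z,z^-)\,dt\ge0$. As $\E_t(z,z^-)\le-\E_t(z^-,z^-)$, it follows that $z^-=0$.

(2) By \eqref{coer}, \eqref{accr} and the Lax--Milgram theorem, \eqref{zm} has a unique solution in $X(D)$. Testing with $z_m$ and using \eqref{accr} gives
\[
\int_0^T\E_t(z_m,z_m)\,dt\le\langle\Phi,z_m\rangle+\tfrac12g_{2-\alpha}(T)\|z_0\|_2^2 .
\]
Every weak limit point solves the equation, as one sees by integrating by parts in $t$. Part (1) gives uniqueness.

(3) Let $\tilde\varphi\ge0$ be a test function on $(0,T-t_0)$, and use $\varphi=\tilde\varphi(\cdot-t_0)\one_{\{t>t_0\}}$ in \eqref{reg}. Since $z\ge0$, we have $\partial_m^\alpha z(t_0+\cdot)\le\partial_m^\alpha\tilde z$. Integrate by parts and let $m\to\infty$.
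\end{proof}

For $F=f+g_{1-\alpha}z_0$ with $f,z_0$ square integrable, let $GF=G_DF\in X(D)$ be the solution of $\cL z=F$ in $D$. By the lemma, $G$ preserves positivity, and $GF$ on $(0,t)$ depends only on $F$ on $(0,t)$.

\subsection{Products of semigroups}
Let $A_t$ be the self-adjoint operator on $L^2(D)$ associated with the Dirichlet form $(\E_t,H_e^\beta(D))$. The semigroup $e^{-\sigma A_t}$ preserves positivity, contracts $L^1$ and $L^\infty$, and increases with $D$; see \cite[Chapter 2]{Ou}. A \emph{chain of length $\sigma$} is a product
\[
P=e^{-\sigma_jA_{t_j}}\cdots e^{-\sigma_0A_{t_0}},\qquad\sigma_i\ge0,\quad\sigma_0+\dots+\sigma_j=\sigma,
\]
with arbitrary $j$ and $t_0,\dots,t_j$. The adjoint of a chain is a chain. Put
\[
q_\sigma(x)=\min\{\sigma^{-n/(2\beta)},\ \sigma|x|^{-n-2\beta}\}.
\]

\begin{lemma}\label{chain}
Let $P$ be a chain of length $\sigma$ and let $0\le\phi\in L^2(D)$. In (2) and (3), let $D_0\Subset D$ be concentric balls.
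\begin{enumerate}
\item $P\phi\le Ce^{-c\sigma}\sigma^{-n/(2\beta)}\|\phi\|_1$.
\item If $0<a\le\sigma\le a'$, then $P\phi\ge c(a,a')\int_{D_0}\phi\,dx$ on $D_0$.
\item Under \eqref{K3}, $P\phi\le Ce^{-c\sigma}q_\sigma\star\phi$. If also $\sigma\le1$, then $P\phi\ge c\,q_\sigma\star(\phi\one_{D_0})$ on $D_0$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. What matters is that the constants do not depend on $j$ or on the $t_i$.

\section{Weak Harnack inequalities}\label{S3}

Let $B=B(x_0,r)$, $\delta\in(0,1)$, $\tau>0$ and $t_0\ge0$. Put $\ell=\tau r^{2\beta/\alpha}$, assume $t_0+2\ell\le T$, and define
\begin{align*}
Q_-&=(t_0,t_0+\delta\ell)\times B(x_0,\delta r),& Q_+&=(t_0+(2-\delta)\ell,t_0+2\ell)\times B(x_0,\delta r),\\
Q_-^0&=(t_0,t_0+\ell)\times B(x_0,\delta r),& Q_+^0&=(t_0+\ell,t_0+2\ell)\times B(x_0,\delta r).
\end{align*}

\begin{theorem}\label{main}
Let $k\in\mathcal R(B)$, and let $u$ be a nonnegative supersolution of \eqref{eq} in $(0,T)\times B$ with $u_0\ge0$. Then
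\[
|Q_-|^{-1/p_*}\|u\|_{L^{p_*,\infty}(Q_-)}\le C\Big(\inf_{Q_+}u+\|f^-\|_{L^{\theta,1}((t_0,t_0+2\ell)\times B)}\Big),
\]
where $C=C(n,\alpha,\beta,\Lambda,\delta,\tau)$.
\end{theorem}

\begin{remark}
The left side dominates $c_p(|Q_-|^{-1}\int_{Q_-}u^p)^{1/p}$ for every $0<p<p_*$. Since $p_*>1$, this contains the weak Harnack inequality of \cite{JPY}.
\end{remark}

\begin{theorem}\label{nolag}
Assume in addition \eqref{K3} and $f=0$. Then, with $C$ as above,
\begin{align*}
|Q_-^0|^{-1/p_*}\|u\|_{L^{p_*,\infty}(Q^0_-)}&\le C\inf_{Q_+^0}u\qquad\text{if }\alpha\le1/2,\\
|Q_-^0|^{-1/p_\sharp}\|u\|_{L^{p_\sharp}(Q^0_-)}&\le C\inf_{Q_+^0}u\qquad\text{if }\alpha>1/2 .
\end{align*}
\end{theorem}

\begin{proposition}\label{sharp}
For every kernel satisfying \eqref{K3}, Theorems \ref{main} and \ref{nolag} become false if $L^{p_*,\infty}$ is replaced by $L^{p_*}$, or if $p_\sharp$ is replaced by a larger exponent.
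\end{proposition}

The proofs are divided into four parts.

\subsection{A transference principle}

\begin{lemma}\label{transfer}
Let $U(\sigma)$, $\sigma>0$, be a strongly measurable family of operators on $L^2(D)$ with $\int_0^\infty\|U(\sigma)\|\,d\sigma<\infty$. Suppose that $P\phi\le U(\sigma)\phi$ for all $\sigma$, all chains $P$ of length $\sigma$ and all $\phi\ge0$. Then, for $F=f+g_{1-\alpha}z_0$ with $f,z_0\ge0$,
\[
GF\le\int_0^\infty U(\sigma)(\gamma_\sigma*F)\,d\sigma .
\]
The same statement holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $A$ be the operator on $L^2((0,T)\times D)$ associated with the form $\int_0^T\E_t\,dt$ on $X(D)$. Its resolvent acts separately for each $t$, so $(e^{-\sigma A}v)(t)=e^{-\sigma A_t}v(t)$. Put $S_m(\sigma)=e^{-\sigma(A+\partial_m^\alpha)}$ and $F_m=f+g_{1-\alpha,m}z_0$. By \eqref{coer} and \eqref{accr}, $\|S_m(\sigma)\|\le e^{-c\sigma}$. Hence the solution of \eqref{zm} with $b=0$ and $\Phi=f$ is
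\begin{equation}\label{res}
z_m=\int_0^\infty S_m(\sigma)F_m\,d\sigma .
\end{equation}
The Dyson--Phillips series for the bounded perturbation $mH_m$ reads
\begin{equation}\label{dyson}
S_m(\sigma)=e^{-m\sigma}\sum_{j\ge0}m^j\int_{\sigma_0+\dots+\sigma_j=\sigma}
e^{-\sigma_jA}H_me^{-\sigma_{j-1}A}\cdots H_me^{-\sigma_0A},
\end{equation}
where the $j$th simplex has measure $\sigma^j/j!$. Applied to $F_m$ and evaluated at $t=t_j$, the integrand equals
\[
\int_{0<t_0<\dots<t_j}\ \prod_{i=1}^jh_m(t_i-t_{i-1})\;e^{-\sigma_jA_{t_j}}\cdots e^{-\sigma_0A_{t_0}}F_m(t_0)\,dt_0\cdots dt_{j-1}.
\]
The product of semigroups is a chain of length $\sigma$, so this is at most $U(\sigma)(H_m^jF_m)(t)$. Summing over $j$ gives
\begin{equation}\label{Sm}
S_m(\sigma)F_m\le U(\sigma)e^{-\sigma\partial_m^\alpha}F_m .
\end{equation}
Integrate in $\sigma$ and let $m\to\infty$. The left side tends weakly to $GF$. Since $F_m\to F$ in $L^1(0,T;L^2(D))$, the right side converges in that space by dominated convergence. The lower bound is proved in the same way.
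\end{proof}

\subsection{Estimates for the Green operator}

\begin{lemma}\label{green}
For $0\le f\in L^2((0,T)\times D)$,
\begin{equation}\label{weaktype}
\|Gf\|_{p_*,\infty}\le C\|f\|_1,\qquad\|Gf\|_\infty\le C\|f\|_{\theta,1}.
\end{equation}
If $D_0\Subset D$ are concentric balls, then for $x\in D_0$,
\begin{equation}\label{lower}
Gf(t,x)\ge c\int_0^t\Big(\int_1^2\gamma_\sigma(t-s)\,d\sigma\Big)\|f(s)\|_{L^1(D_0)}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{lower} follows from Lemmas \ref{chain}(2) and \ref{transfer}.

For \eqref{weaktype} we split \eqref{res} at $\sigma=a$, in the manner of Hedberg \cite{He}. By \eqref{dyson}, $S_m(\sigma)$ contracts $L^1$ and $L^\infty$. So a subsequence of $\int_0^aS_m(\sigma)f\,d\sigma$ tends weakly in $L^2$ to some $v\ge0$ with $\|v\|_p\le a\|f\|_p$ for $p=1,\infty$. For $\sigma>a$ use \eqref{Sm}, with $U(\sigma)$ given by Lemma \ref{chain}(1), and pass to the limit as before. This gives
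\[
Gf\le v+C\int_a^\infty\sigma^{-n/(2\beta)}\|\gamma_\sigma\|_\infty\,d\sigma\,\|f\|_1\le v+C_1a^{1-\theta}\|f\|_1 .
\]
Given $\lambda>0$, choose $a$ with $C_1a^{1-\theta}\|f\|_1=\lambda/2$. Then
\[
|\{Gf>\lambda\}|\le2a\|f\|_1/\lambda\le C(\|f\|_1/\lambda)^{p_*}.
\]
For $f=\one_E$, the choice $a=|E|^{1/\theta}$ gives $G\one_E\le C|E|^{1/\theta}$. The second bound follows from $f=\int_0^\infty\one_{\{f>\lambda\}}d\lambda$.
\end{proof}

Under \eqref{K3} we can identify $G$ up to constants. Define
\[
Y(t,x)=\int_0^1\gamma_\sigma(t)q_\sigma(x)\,d\sigma,\qquad
\omega_j(t)=\min\{t^{j\alpha-1},t^{-1-\alpha}\}\quad(j=1,2).
\]
By \eqref{wright} and the substitution $z=\sigma t^{-\alpha}$,
\begin{equation}\label{mom}
\int_0^1\sigma^{j-1}\gamma_\sigma(t)\,d\sigma\asymp\omega_j(t),\qquad
\int_0^\infty e^{-c\sigma}\sigma^{j-1}\gamma_\sigma(t)\,d\sigma\le C\omega_j(t).
\end{equation}
For $\sigma\le1$ we have $\sigma\min\{1,|x|^{-n-2\beta}\}\le q_\sigma(x)\le\sigma|x|^{-n-2\beta}$. Also $\|q_\sigma\|_1$ is a constant. If $E$ is a fixed ball or annulus, then $\int_Eq_\sigma(x-y)\,dy\ge c$ for $x\in E$ and $\sigma\le1$. Hence
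\begin{gather}
c\min\{1,|x|^{-n-2\beta}\}\,\omega_2(t)\le Y(t,x)\le C|x|^{-n-2\beta}\omega_2(t),\label{Y1}\\
\int_{\R^n}Y(t,y)\,dy\le C\omega_1(t),\qquad\int_EY(t,x-y)\,dy\ge c\,\omega_1(t)\quad(x\in E).\label{Y2}
\end{gather}
Keeping only $t^\alpha/2<\sigma<t^\alpha$ in the definition of $Y$, we also get
\begin{equation}\label{Y3}
Y(t,x)\ge ct^{\alpha-\alpha\theta}\qquad\text{for }t\le1,\ |x|\le t^{\alpha/(2\beta)}.
\end{equation}

\begin{proposition}\label{twosided}
Assume \eqref{K3}. Let $D_0\Subset D$ be concentric balls, and let $F=f+g_{1-\alpha}z_0$ with $f,z_0\ge0$. Then
\begin{align*}
GF(t,x)&\le C\int_0^t\!\int_DY(t-s,x-y)F(s,y)\,dy\,ds\qquad(x\in D),\\
GF(t,x)&\ge c\int_0^t\!\int_{D_0}Y(t-s,x-y)F(s,y)\,dy\,ds\qquad(x\in D_0).
\end{align*}
\end{proposition}

\begin{proof}
Combine Lemmas \ref{chain}(3) and \ref{transfer}. In the upper bound, the range $\sigma>1$ contributes a kernel of size at most $C\omega_2(t-s)$, by \eqref{mom}. By \eqref{Y1}, this is at most $CY(t-s,x-y)$ for $x,y\in D$.
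\end{proof}

\subsection{Approximation of supersolutions by potentials}

\begin{lemma}\label{sweep}
Let $0\le u\in\V(B)$ satisfy $\cL u\ge0$ in $D$, and let $E\subset D$ be measurable. Let $w_j\in X(D)$ solve $\cL w_j+j\one_Ew_j=j\one_Eu$ in $D$, and put $f_j=j\one_E(u-w_j)$. Then
\[
f_j\ge0,\qquad w_j=Gf_j,\qquad0\le w_j\le w_{j+1}\le u,
\]
and $w_j\to u$ almost everywhere in $(0,T)\times E$.
\end{lemma}

\begin{proof}
Lemma \ref{basic}(1), applied to $w_j$ and to $u-w_j$, gives $0\le w_j\le u$. It also gives monotonicity, because
\[
(\cL+(j+1)\one_E)(w_{j+1}-w_j)=\one_E(u-w_j)\ge0 .
\]
Let $w=\lim w_j$. Then $0\le G(\one_E(u-w))\le Gf_j/j\le u/j$ for all $j$. So $G(\one_E(u-w))=0$, and the equation shows that $\one_E(u-w)=0$.
\end{proof}

\subsection{Proofs of the weak Harnack inequalities}
By scaling and Lemma \ref{basic}(3), we may assume that $B=B_1$, $t_0=0$, $T=2\tau$ and $\cL u\ge-f^-$.

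\begin{proof}[Proof of Theorem \ref{main}]
Take $D=B_{(1+\delta)/2}$ and $E=D_0=B_\delta$. By \eqref{weaktype}, $0\le Gf^-\le C\|f^-\|_{\theta,1}$. Replacing $u$ by $u+Gf^-$, we may assume $\cL u\ge0$ in $D$. Let $w_j=Gf_j$ be as in Lemma \ref{sweep}, and put $F_j=f_j\one_{\{t<\delta\tau\}}$.

On $Q_-$ we have $w_j=GF_j$, so $\|w_j\|_{L^{p_*,\infty}(Q_-)}\le C\|F_j\|_1$ by \eqref{weaktype}. If $(t,x)\in Q_+$ and $0<s<\delta\tau$, then $2(1-\delta)\tau\le t-s\le2\tau$. For these values $\gamma_\sigma(t-s)\ge c$ when $1\le\sigma\le2$. Hence \eqref{lower} gives $u\ge GF_j\ge c\|F_j\|_1$ on $Q_+$. Therefore
\[
\|w_j\|_{L^{p_*,\infty}(Q_-)}\le C\inf_{Q_+}u .
\]
Since $w_j$ increases to $u$ on $Q_-$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolag}]
Take the same sets and put $F=f_j\one_{\{t<\tau\}}$, so that $w_j=GF$ on $Q_-^0$. Proposition \ref{twosided} and \eqref{Y1} give
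\begin{equation}\label{infF}
\inf_{Q_+^0}u\ge c\int_0^\tau(\tau-s)^{\max\{2\alpha-1,0\}}\|F(s)\|_1\,ds .
\end{equation}
If $\alpha\le1/2$, we conclude from \eqref{weaktype} as before.

Let $\alpha>1/2$. For $i\ge0$, let $F^i$ be the restriction of $F$ to $2^{-i-1}\tau<\tau-s\le2^{-i}\tau$. By Proposition \ref{twosided} and \eqref{Y2},
\[
\|GF^i\|_{L^1(Q_-^0)}\le C2^{-i\alpha}\|F^i\|_1 .
\]
Put $\vartheta=(1-\alpha)/\alpha\in(0,1)$. Then $1/p_\sharp=1-\vartheta+\vartheta/p_*$, so $\|v\|_{p_\sharp}\le C\|v\|_1^{1-\vartheta}\|v\|_{p_*,\infty}^\vartheta$. Since $\alpha(1-\vartheta)=2\alpha-1$, \eqref{weaktype} yields
\[
\|GF^i\|_{L^{p_\sharp}(Q_-^0)}\le C2^{-i(2\alpha-1)}\|F^i\|_1 .
\]
Sum over $i$, use \eqref{infF}, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Take $D=B_1$ and $D_0=B_\delta$. For bounded $F\ge0$, the function $u=GF$ is a nonnegative supersolution with $u_0=0$ and $f=0$.

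First let $F$ approximate the Dirac mass at $(\delta\tau/2,0)$. By Proposition \ref{twosided} and \eqref{Y1}, $u$ stays bounded on $Q_+\cap\{|x|>\delta/2\}$. By \eqref{Y3}, $\int Y(t,x)^{p_*}dx$ over $|x|\le t^{\alpha/(2\beta)}$ is at least $c/t$. Fatou's lemma then gives $\|u\|_{L^{p_*}(Q_-)}\to\infty$. As $Q_\pm\subset Q_\pm^0$, this example applies to both theorems.

Next let $\alpha>1/2$ and $B'=B(0,\frac12\eps^{\alpha/(2\beta)})$, with $\eps$ small. Let $F$ have integral one and be supported in $(\tau-3\eps,\tau-2\eps)\times B'$. By \eqref{Y3}, $u\ge c\eps^{\alpha-\alpha\theta}$ on $(\tau-\eps,\tau)\times B'$, a set of measure $c\eps^{\alpha\theta}$. By \eqref{Y1}, $u\le C\eps^{2\alpha-1}$ on $(\tau,\tau+\eps)\times(B_\delta\setminus B_{\delta/2})$. Thus
\[
\|u\|_{L^p(Q_-^0)}\big/\inf_{Q_+^0}u\ge c\,\eps^{\alpha\theta(1/p-1/p_\sharp)},
\]
which is unbounded if $p>p_\sharp$.
\end{proof}

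\section{Full Harnack inequalities}\label{S4}

Throughout this section we assume \eqref{K3} and $f=0$. For $0<r\le\infty$, put
\[
Z_r(t,x)=t^{-\alpha}\int_0^{\min\{t^\alpha,r^{2\beta}\}}q_\sigma(x)\,d\sigma .
\]
For finite $r$, define the tail of $u$ by
\[
\cT_r(t)=\int_{|y-x_0|>2r}\frac{u(t,y)}{|y-x_0|^{n+2\beta}}\,dy .
\]

\begin{theorem}\label{rep}
Let $u$ be a nonnegative solution of \eqref{eq} in $(0,T)\times B(x_0,4r)$ with $u_0\ge0$. Then, for almost every $(t,x)\in(0,T)\times B(x_0,r)$,
\begin{multline*}
u(t,x)\asymp\int_{B(x_0,2r)}Z_r(t,x-y)u_0(y)\,dy\\
+\int_0^t\min\{(t-s)^{\alpha-1},r^{4\beta}(t-s)^{-1-\alpha}\}\,\cT_r(s)\,ds .
\end{multline*}
The constants depend only on $n,\alpha,\beta,\Lambda$.
\end{theorem}

\begin{proof}
Let $x_0=0$, $r=1$, $\cT=\cT_1\in L^2(0,T)$ and $\bar u_0=u_0\one_{B_2}$. We must show that $u\asymp Z_1\star\bar u_0+\omega_1*\cT$ on $(0,T)\times B_1$.

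\emph{Step 1: two kernel estimates.} We claim that
\begin{equation}\label{ZY}
g_{1-\alpha}*Y\asymp Z_1,\qquad\omega_2\le C\,\omega_1*\omega_1 .
\end{equation}
By \eqref{wright}, $g_{1-\alpha}*Y=t^{-\alpha}\int_0^1M(\sigma/a)q_\sigma\,d\sigma$ with $a=t^\alpha$. The range $\sigma\le a$ is comparable to $Z_1$. Suppose $a<1$. We have $q_\sigma\le(\sigma/a)q_a$ for $\sigma\ge a$, and $q_a\le2q_\sigma$ for $a/2\le\sigma\le a$. Hence
\[
\int_a^1M(\sigma/a)q_\sigma\,d\sigma\le Caq_a\le C\int_{a/2}^aq_\sigma\,d\sigma,
\]
which proves the first claim. The second is a beta integral if $t\le1$. If $t>1$, restrict the convolution to $(0,1/2)$.

\emph{Step 2: the lower bound.} Let $D=B_{7/2}$, $D_0=B_3$ and $G=G_D$. By comparison, Proposition \ref{twosided} and \eqref{ZY},
\[
u\ge G(g_{1-\alpha}\bar u_0)\ge cZ_1\star\bar u_0\quad\text{in }B_1 .
\]
Moreover, in $B_{3/2}$,
\[
\cL(u\one_{B_2})=g_{1-\alpha}u_0+\int_{|y|>2}u(t,y)k(t,x,y)\,dy\ge c\cT .
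\]
Comparison in $B_{3/2}$, Proposition \ref{twosided} and \eqref{Y2} give $u\ge cG_{B_{3/2}}\cT\ge c\,\omega_1*\cT$ in $B_1$.

\emph{Step 3: sweeping onto an annulus.} Apply Lemma \ref{sweep} with $E=B_3\setminus B_2$, and let $w=\lim w_j$. Put $\mu_j(t)=\|f_j(t)\|_1$. Proposition \ref{twosided} and \eqref{Y2} give
\[
c\,\omega_1*\mu_j\le\int_Ew_j\,dx\le\int_Eu\,dx\le C\cT .
\]
The distance from $B_1$ to $E$ is one. So \eqref{Y1} and \eqref{ZY} show that, in $B_1$,
\[
w_j\le C\omega_2*\mu_j\le C\omega_1*\omega_1*\mu_j\le C\omega_1*\cT .
\]
Therefore
\begin{equation}\label{wbound}
w\le C\omega_1*\cT\quad\text{in }B_1 .
\end{equation}

We also need $w\in X(D)$. Choose $\chi\in C_c^\infty(D)$ with $\chi=1$ on $B_3$. Testing the equation for $u$ with $\chi\varphi$ shows that $\cL(\chi u)=\Phi+g_{1-\alpha}\chi u_0$ in $D$, where
\[
\langle\Phi,\varphi\rangle=\int_0^T\big(\E_t(\chi u,\varphi)-\E_t(u,\chi\varphi)\big)\,dt
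\]
defines an element of $X(D)'$. Thus $z_j=\chi u-w_j$ solves $\cL z_j+j\one_Ez_j=\Phi+g_{1-\alpha}\chi u_0$. By Lemma \ref{basic}(2), the sequence $w_j$ is bounded in $X(D)$. Hence $w\in X(D)$, $\cL w=0$ in $B_2$, and $w=u$ on $E$.

\emph{Step 4: the upper bound.} The function $v=u\one_{B_3}$ satisfies
\[
\cL v=g_{1-\alpha}u_0+\int_{|y|>3}u(t,y)k(t,x,y)\,dy\le g_{1-\alpha}u_0+C_2\cT\quad\text{in }B_2 .
\]
Put $W=w+G(g_{1-\alpha}\bar u_0+C_2\cT\one_{B_2})$. Then $W-v\in\V(B_3)$, $W\ge v$ outside $B_2$, and $\cL(W-v)\ge0$ in $B_2$. Lemma \ref{basic}(1) gives $u\le W$ in $B_2$. Finally, \eqref{wbound}, Proposition \ref{twosided}, \eqref{Y2} and \eqref{ZY} bound $W$ in $B_1$ by $C(Z_1\star\bar u_0+\omega_1*\cT)$.
\end{proof}

The last term in Theorem \ref{rep} does not depend on $x$. To describe the other term, put
\[
N_r(x)=\begin{cases}|x|^{2\beta-n},&n>2\beta,\\ \log(4r/|x|),&n=2\beta,\\ r^{2\beta-n},&n<2\beta.\end{cases}
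\]

\begin{corollary}\label{slice}
Under the assumptions of Theorem \ref{rep}, for almost every $t\in(0,T)$,
\[
\sup_{B(x_0,r)}u(t,\cdot)\le C\inf_{B(x_0,r)}u(t,\cdot)+Ct^{-\alpha}\sup_{x\in B(x_0,r)}\int_{B(x_0,2r)}N_r(x-y)u_0(y)\,dy .
\]
For $t\ge r^{2\beta/\alpha}$, the last term is at most $C\sup_{B(x_0,r)}u(t,\cdot)$. For these times it can be omitted for all $u_0\ge0$ if and only if $n<2\beta$.
\end{corollary}

\begin{proof}
Splitting the integral at $\sigma=|x|^{2\beta}$ gives $\int_0^{r^{2\beta}}q_\sigma(x)\,d\sigma\asymp N_r(x)$ for $|x|\le3r$. Hence $Z_r\le Ct^{-\alpha}N_r$, and the two sides are comparable when $t\ge r^{2\beta/\alpha}$. Theorem \ref{rep} now gives the first two assertions. It also gives the third when $n<2\beta$, since $N_r$ is then constant.

For $n\ge2\beta$ we use the example of \cite{DKSZ}. Let $r=1$, $x_0=0$ and $u=G_{B_4}(g_{1-\alpha}u_0)$, where $u_0$ approximates the Dirac mass at $0$. By Proposition \ref{twosided} and \eqref{ZY}, $u\asymp t^{-\alpha}N_1\star u_0$ in $B_1$ for $t\ge1$. The supremum of this function tends to infinity, while its infimum stays bounded.
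\end{proof}

For global solutions the tail term disappears.

\begin{corollary}\label{global}
Let $u$ be a nonnegative solution in $(0,T)\times B$ for every ball $B$, with $u_0\ge0$. Then $u(t,\cdot)\asymp Z_\infty(t,\cdot)\star u_0$. If $n<2\beta$ and $2t\le T$, then
\[
\sup_Qu\le C\inf_Qu\qquad\text{for }Q=(t,2t)\times B(x_0,t^{\alpha/(2\beta)}).
\]
\end{corollary}

\begin{proof}
Let $r\to\infty$ in Theorem \ref{rep}. The first term increases to $Z_\infty\star u_0$. The second is at most $Cg_\alpha*\cT_r$, which tends to zero almost everywhere by dominated convergence. If $n<2\beta$, then $Z_\infty(t,x)\asymp q_{t^\alpha}(x)$. The values of $q_{s^\alpha}(x-y)$ at any two points $(s,x)\in Q$ are comparable, uniformly in $y$.
\end{proof}

For local solutions, the tail rules out the classical inequality.

\begin{proposition}\label{fail}
For all $n,\alpha,\beta$ and every kernel satisfying \eqref{K3}, there is no $C$ such that $\sup_{Q_-}u\le C\inf_{Q_+}u$ for all bounded nonnegative solutions in $(0,T)\times B$ with $u_0=0$.
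\end{proposition}

\begin{proof}
Let $B=B_1$ and $\phi=\eps^{-1}\one_{(s,s+\eps)}$, where $s=t_0+\delta\tau/2$. Put
\[
F(t,x)=\phi(t)\int_{B_3\setminus B_2}k(t,x,y)\,dy\quad(x\in B_1),\qquad u=\phi(t)\one_{B_3\setminus B_2}+G_{B_1}F .
\]
Then $\cL u=0$ in $B_1$ and $F\asymp\phi$. By Proposition \ref{twosided} and \eqref{Y2}, $u$ is bounded and $u\asymp\omega_1*\phi$ in $B_\delta$. Hence $\sup_{Q_-}u\ge c\eps^{\alpha-1}$, while $u\le C$ on $Q_+$ for small $\eps$.
\end{proof}

\section{A strong maximum principle}\label{S5}

\begin{theorem}\label{smp}
Let $\Omega$ be a domain and $k\in\mathcal R(\Omega)$. Let $u$ be a nonnegative supersolution in $(0,T)\times B$ for every ball $B\Subset\Omega$, with $u_0\ge0$ and $f=0$. Suppose that $\inf_{(t_1,t_2)\times B'}u=0$ for some ball $B'\Subset\Omega$ and some $0<t_1<t_2\le T$. Then $u=0$ almost everywhere in $(0,t_1)\times\Omega$, and $u_0=0$ in $\Omega$.
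\end{theorem}

\begin{proof}
Call a point of $(0,T]\times\Omega$ \emph{null} if $u$ has infimum zero on each of its relative neighbourhoods. By compactness, there is a null point with time coordinate at least $t_1$.

Let $(t,x)$ be null and $B(x,r)\Subset\Omega$. Given $t_0<t$, take $\delta=1/2$ and choose $\tau$ so that $Q_+$ covers a relative neighbourhood of $(t,x)$, up to a null set. Theorem \ref{main} gives $u=0$ on $Q_-$. Varying $t_0$, we find that $u=0$ on $(0,t)\times B(x,r/2)$. It follows that the set of points with a neighbourhood $O$ such that $u=0$ on $(0,t_1)\times O$ is nonempty, open and closed in $\Omega$. So it equals $\Omega$.

For test functions $\varphi\ge0$ vanishing for $t\ge t_1$, the left side of \eqref{weak} is now nonpositive. This forces $u_0=0$.
\end{proof}

\section{An inverse source problem}\label{S6}

Let $\Omega$ be a bounded domain. Let $k$ be independent of $t$ and belong to $\mathcal R(B)$ for some ball $B\Supset\Omega$. Consider $u=G_\Omega(\rho(t)g(x))$, the solution of \eqref{eq} with zero initial and exterior data. The problem is to determine $\rho$ from $u(\cdot,x_0)$ when $g$ is known.

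Uniqueness was proved in \cite{LRY} for second order operators. In \cite{JPY} it was proved for homogeneous translation invariant kernels, with $\Omega$ Lipschitz, $n\in\{2,3\}$, $\beta>n/4$, $g\in L^2$ and $\rho\in C^1$. That is a special case of the next theorem with $p=2$. We interpret the observation as a limit of averages, so no continuity of $u$ is needed.

\begin{theorem}\label{inv}
Let $p\ge2$ and $p>n/(2\beta)$. Let $0\le g\in L^p(\Omega)$, $g\not\equiv0$, $\rho\in L^2(0,T)$ and $x_0\in\Omega$. Suppose that the averages of $u(t,\cdot)$ over $B(x_0,\eps)$ tend to zero in $\mathcal D'(0,T)$ as $\eps\to0$. Then $\rho=0$ almost everywhere.
\end{theorem}

\begin{proof}
Write $A=A_t$. Every chain of length $\sigma$ equals $e^{-\sigma A}$. So Lemma \ref{transfer} and linearity give
\[
u=\int_0^\infty(\gamma_\sigma*\rho)\,e^{-\sigma A}g\,d\sigma .
\]
Let $a_\eps(\sigma)$ be the average of $e^{-\sigma A}g$ over $B(x_0,\eps)$. Interpolating Lemma \ref{chain}(1) with $L^\infty$ contractivity, we get
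\[
0\le a_\eps(\sigma)\le Ce^{-c\sigma}\sigma^{-n/(2\beta p)}\|g\|_p,
\]
and the right side is integrable. Join a ball on which $g\not\equiv0$ to a ball centred at $x_0$ by finitely many overlapping balls compactly contained in $\Omega$. Lemma \ref{chain}(2) and domain monotonicity, applied to these in turn, show that $a_\eps\ge c>0$ on a fixed interval for all small $\eps$.

Along a sequence, $a_\eps$ therefore tends weakly in $L^1(0,\infty)$ to some $a\ge0$ with $a\not\equiv0$. The hypothesis gives $K*\rho=0$ on $(0,T)$, where $K=\int_0^\infty a(\sigma)\gamma_\sigma\,d\sigma$ is integrable and strictly positive. By Titchmarsh's theorem \cite{Ti}, $K=0$ on $(0,T_1)$ and $\rho=0$ on $(0,T_2)$ for some $T_1,T_2\ge0$ with $T_1+T_2\ge T$. Since $T_1=0$, the proof is complete.
\end{proof}

\appendix
\section{Proof of Lemma \ref{chain}}

A chain $P$ of length $\sigma$ is the solution operator of $v'(s)=-A_{t(s)}v(s)$ on $(0,\sigma)$, where $t(\cdot)$ is a step function. The solution is continuous in $L^2$, and is smooth with values in $H_e^\beta(D)$ away from finitely many times. We write $\E$ and $k$ for the form and the kernel at time $t(s)$. Parts (1) and (2) follow Nash's method \cite{Na,FS}, with the logarithmic computation of \cite{FK} and the layer cake argument of \cite{DK}.

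\subsection{The uniform upper bound}
By \eqref{coer} and Nash's inequality for $H^\beta(\R^n)$,
\[
\tfrac d{ds}\|v\|_2^2=-2\E(v,v)\le-c\|v\|_2^{2+4\beta/n}\|\phi\|_1^{-4\beta/n}.
\]
Hence $\|P\|_{1\to2}\le C\sigma^{-n/(4\beta)}$. The same bound for $P^*$ controls $\|P\|_{2\to\infty}$. Also $\|P\|_{2\to2}\le e^{-c\sigma}$ by \eqref{coer}. Splitting $P$ into three chains of equal length proves (1).

\subsection{The interior lower bound}
Let $\phi\ge0$ be supported in $D_0$ with $\int\phi=1$. Fix a radially nonincreasing Lipschitz function $\psi$ with $\psi=1$ on $D_0$ and $\psi=0$ outside $D$.

\emph{Step 1: mass stays in the ball for a short time.} Put $\kappa=\beta/n\in(0,1)$ and
\[
I(s)=\iint(v(x)-v(y))(v^\kappa(x)-v^\kappa(y))\,k\,dx\,dy .
\]
Test the equation with $(v+\eps)^\kappa-\eps^\kappa$ and let $\eps\to0$. Fatou's lemma and (1) give
\[
\int_s^{2s}I\le2\int v(s)^{1+\kappa}dx\le Cs^{-1/2}.
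\]
For $\xi,\zeta\ge0$ we have $\kappa(\xi-\zeta)^2\le(\xi-\zeta)(\xi^\kappa-\zeta^\kappa)(\xi^{1-\kappa}+\zeta^{1-\kappa})$. By the Cauchy--Schwarz inequality and \eqref{coer},
\[
|\E(v,\psi^2)|\le CI^{1/2}\Big(\int_Dv^{1-\kappa}dx\Big)^{1/2}\le CI^{1/2}.
\]
Thus $\int_s^{2s}|\E(v,\psi^2)|\le Cs^{1/4}$. Summing over dyadic intervals gives $\int\psi^2v(s)\,dx\ge1-Cs^{1/4}$. Fix $s_1\le a/2$ such that this is at least $1/2$ for $s\le s_1$.

\emph{Step 2: the logarithmic estimate.} Let $\nu$ be the probability measure proportional to $\psi^2dx$. Put $w=\log(v+\eps)$ and $\bar w(s)=\int w\,d\nu$. For $b_1,b_2>0$ and $\xi,\zeta\ge0$,
\begin{equation}\label{alg}
-(b_1-b_2)\Big(\frac{\xi^2}{b_1}-\frac{\zeta^2}{b_2}\Big)\ge\frac12\xi\zeta\log^2\frac{b_1}{b_2}-2(\xi-\zeta)^2 .
\end{equation}
This is clear if $\xi\zeta=0$. Otherwise the left side equals $\xi\zeta(z+z^{-1}-2)-(\xi-\zeta)^2$ with $z=\xi b_2/(\zeta b_1)$. Then \eqref{alg} follows from
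\[
z+z^{-1}-2\ge\log^2z\ge\tfrac12\log^2(b_1/b_2)-\log^2(\xi/\zeta),\qquad\xi\zeta\log^2(\xi/\zeta)\le(\xi-\zeta)^2 .
\]
Testing the equation with $\psi^2/(v+\eps)$ and using \eqref{alg}, we obtain
\[
\bar w'\ge c\iint\min\{\psi^2(x),\psi^2(y)\}(w(x)-w(y))^2k\,dx\,dy-C .
\]
Write the minimum as $\int_0^1\one_{\{\psi^2>\lambda\}}(x)\one_{\{\psi^2>\lambda\}}(y)\,d\lambda$. These level sets are balls contained in $D$. By \eqref{K2} on each of them, $k$ can be replaced by a positive constant. Since the minimum is at least $\psi^2(x)\psi^2(y)$, we get
\[
\bar w'\ge c\int(w-\bar w)^2d\nu-C .
\]

For $s_1/2\le s\le s_1$ we have $v\le C$ by (1), and $\int v\,d\nu\ge c$ by Step 1. So $\nu\{v\ge c_1\}\ge c_1$ for some $c_1>0$. On this interval $y=\log c_1-\bar w$ therefore satisfies $y'\le C-c\max\{y,0\}^2$. This implies $y(s_1)\le C$, whatever the value of $y(s_1/2)$. For $s\ge s_1$ we still have $y'\le C$. Consequently $\bar w(\sigma/2)\ge-C$, uniformly in $\eps$ and in $\sigma\in[a,a']$.

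\emph{Step 3: duality.} Write $P=P_2P_1$ with chains of length $\sigma/2$. Let $\tilde\phi$ satisfy the same conditions as $\phi$. Step 2 applies to $P_1\phi$ and to $P_2^*\tilde\phi$. By Jensen's inequality,
\[
\int(P_1\phi+\eps)(P_2^*\tilde\phi+\eps)\,d\nu\ge e^{-2C}.
\]
Letting $\eps\to0$ gives $\langle P\phi,\tilde\phi\rangle\ge c$, which proves (2).

\subsection{The pointwise bounds}
We use the following case of \cite[Theorem 1.1]{KW1}. If a measurable symmetric time-dependent kernel satisfies \eqref{K3}, then the fundamental solution of $\partial_sv+L_sv=0$ in $\R^n$, from time $0$ to time $\sigma$, is at most $C(n,\beta,\Lambda)q_\sigma(x-y)$. Apply this to $k(t(s),x,y)$. By domain monotonicity, it gives the upper bound in (3) for $\sigma\le1$. For $\sigma>1$ the bound follows from (1), because $D$ is bounded.

For the lower bound, let $\sigma\le1$ and put $J=q_\sigma/(2\Lambda\sigma)$. Then $\|J\|_1=c_0/\sigma$ with $c_0=c_0(n,\beta,\Lambda)$. The kernel $k'=k-J(x-y)$ satisfies \eqref{K3} with $2\Lambda$, and
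\[
A_t\phi=A_t'\phi+\frac{c_0}\sigma\phi-\one_D(J\star\phi).
\]
All terms of the corresponding Dyson--Phillips series are nonnegative. Keeping the first order term, we get
\[
\langle P\phi,\tilde\phi\rangle\ge e^{-c_0}\int_{\sigma/3}^{2\sigma/3}\big\langle J\star P_1'(s)\phi,\ P_2'(s)^*\tilde\phi\big\rangle\,ds
\]
for $\phi,\tilde\phi\ge0$. Here $P_1'(s)$ and $P_2'(s)$ are chains for $k'$, of lengths $s$ and $\sigma-s$.

Let $d=\frac12\min\{1,\operatorname{dist}(D_0,\partial D)\}\,\sigma^{1/(2\beta)}$. Let $\phi$ and $\tilde\phi$ be supported in $B(z,d)$ and $B(\tilde z,d)$, where $z,\tilde z\in D_0$. Apply (2), rescaled to $B(z,d)\Subset B(z,2d)$, together with domain monotonicity. This gives $P_1'(s)\phi\ge cd^{-n}\|\phi\|_1$ on $B(z,d)$, and likewise for $P_2'(s)^*\tilde\phi$ on $B(\tilde z,d)$. Since $q_\sigma$ changes by a bounded factor over distances at most $2d$,
\[
\langle P\phi,\tilde\phi\rangle\ge c\,q_\sigma(z-\tilde z)\|\phi\|_1\|\tilde\phi\|_1\ge c\,\langle q_\sigma\star\phi,\tilde\phi\rangle .
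\]
Partitioning $D_0$ into sets of diameter less than $d$ completes the proof of (3). \qed

\end{document}
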